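\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}

\title{A Hermite--Biehler proof of a corrected stability criterion for singular amplitude equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
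We give a short proof of necessary and sufficient conditions for diffusive spectral stability of periodic waves near a convective Turing bifurcation with $m$ conservation laws. It covers both the singular amplitude equations and the underlying parabolic system. The multi-regime matrix perturbation analysis of Wheeler and Zumbrun is replaced by $m+2$ sign checks in the Hermite--Biehler criterion. We also show by example that the sufficiency half of their theorem is false as stated: the Eckhaus condition does not exclude a short-wave instability. Replacing that condition by the positivity of an explicit cubic on a half-line gives the correct theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the spectral stability, for small $\e>0$, of the plane waves
\begin{equation}\label{tw}
(A,B)=(A_0e^{i(\kappa\hat x-\omega\hat t)},B_0)
\end{equation}
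of the system
\begin{equation}\label{amp}\tag{mcGL}
\begin{aligned}
A_{\hat t}&=aA_{\hat x\hat x}+bA+c|A|^2A+dAB,\\
B_{\hat t}&=\e^{-1}(fB+h|A|^2)_{\hat x}+e_BB_{\hat x\hat x}+\Re(gA\bar A_{\hat x})_{\hat x}.
\end{aligned}
\end{equation}
Here $A,a,b,c\in\C$, $B,h\in\R^m$, $g\in\C^m$, $d\in\C^{1\times m}$, and $f,e_B\in\R^{m\times m}$. As in \cite{WZ24}, we assume
\begin{equation}\label{standing}
\Re a>0,\quad \Re c<0,\quad \Re\spec e_B>0,\quad
\Re\spec(i\xi f-\xi^2e_B)<0\ \text{ for }\xi\in\R\setminus\{0\}.
\end{equation}
System \eqref{amp} was derived in \cite{WZ23} as the amplitude equation for Turing bifurcation, at $\nu=\e^2$, in parabolic systems
\begin{equation}\label{pde}
u_t+\Phi(u,\nu)_x-(\cB(u,\nu)u_x)_x=R(u,\nu)=\begin{pmatrix}R_1(u,\nu)\\0\end{pmatrix},
\qquad u=(u_1,u_2)\in\R^{n-m}\times\R^m,
\end{equation}
such as arise in models of vasculogenesis.

\smallskip\noindent\textbf{Existence.}
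A wave \eqref{tw} with $A_0>0$ exists, for a suitable $\omega$, exactly when
\begin{equation}\label{A0}
A_0^2=\frac{\Re(b+dB_0)-\kappa^2\Re a}{-\Re c}>0.
\end{equation}

\smallskip\noindent\textbf{Stability.}
Put $A=(A_0+v)e^{i(\kappa\hat x-\omega\hat t)}$ and $B=B_0+w$. The linearized equations are
\begin{equation}\label{lin}
\begin{aligned}
v_{\hat t}&=a(v_{\hat x\hat x}+2i\kappa v_{\hat x})+2A_0^2c\,\Re v+A_0dw,\\
w_{\hat t}&=\e^{-1}(fw+2A_0h\,\Re v)_{\hat x}+e_Bw_{\hat x\hat x}
+A_0\big(\Re(g\bar v_{\hat x})+2\kappa\,\Im g\,\Re v\big)_{\hat x}.
\end{aligned}
\end{equation}
Let $M(\e,\sigma)$ be their Fourier symbol in the unknowns $(\Re v,\Im v,w)$. The wave is \emph{diffusively stable}, in the sense of Schneider \cite{S}, if for some $\delta(\e)>0$
\begin{equation}\label{dss}
\Re\spec M(\e,\sigma)\le-\delta(\e)\,\sigma^2/(1+\sigma^2)\qquad\text{for all }\sigma\in\R.
\end{equation}
For a periodic wave of \eqref{pde}, the same bound is required of the Bloch spectrum, with $\sigma$ the Bloch number. We call a wave \emph{unstable} if it has spectrum of positive real part.

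\smallskip\noindent\textbf{Darcy reduction.}
If $f$ is invertible, holding $fB+h|A|^2$ constant turns the first equation of \eqref{amp} into a complex Ginzburg--Landau equation, the \emph{Darcy equation}. Its cubic coefficient is
$$\hat c=c-df^{-1}h.$$

\subsection{Previous work}
Singular convection of mean modes appears in work of H\"acker, Schneider and Zimmermann \cite{HSZ}, where $d=0$. Wheeler and Zumbrun treated the coupled case and obtained necessary conditions for stability in \cite{WZ23}. In \cite[Props.~4.4 and 5.4, Thm.~6.4]{WZ24} they state that explicit low-frequency conditions are generically necessary and sufficient, for both \eqref{amp} and \eqref{pde}. Their argument divides the frequency axis into six ranges and needs additional computations when $m>1$. For \eqref{pde} it goes through the six ranges again, using error bounds from \cite{WZ23}.

One step of that argument fails. In \cite[\S\S4.3--4.4]{WZ24}, stability of the Darcy equation at all frequencies is inferred from its Eckhaus condition. However, Ginzburg--Landau plane waves can lose stability first at a nonzero frequency. On the stability of these waves see \cite{MV,vH}, and see \cite{Bu} for a recent account of this short-wave instability.

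\subsection{Main results}
Let
$$F=f-\frac{h\,\Re d}{\Re c}.$$
For a simple eigenvalue $\alpha_j$ of $F$, choose left and right eigenvectors with $\ell_jr_j=1$ and set\footnote{The signs in \eqref{standing} and \eqref{dss}, and the power of $\Re c$ in \eqref{mu}, are those used in the calculations of \cite{WZ24}. Some displays there differ by misprints.}
\begin{equation}\label{mu}
\mu_j=\frac{\alpha_j\,(\ell_jh)(\Re d\,r_j)}{2A_0^2(\Re c)^2}.
\end{equation}
The mean-mode conditions of \cite{WZ24} are
\begin{equation}\label{C}\tag{C}
\text{$F$ has $m$ distinct real eigenvalues, and $\mu_j<0$ for all $j$.}
\end{equation}
Lemma \ref{l:interlace} shows that \eqref{C} implies $\det f\ne0$ and $\Re c<\Re\hat c<0$. Under \eqref{C} we may therefore define, for $s\ge0$,
\begin{equation}\label{Theta}
\Theta(s)=|a|^2s-2A_0^2\Re(\bar a\hat c)
-4\kappa^2(\Re a)^2\bigg[1+\Big(\frac{\Im(as-A_0^2\hat c)}{\Re(as-A_0^2\hat c)}\Big)^2\bigg].
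\end{equation}
The translational coefficient of \cite{WZ24} is $\mu_t^0=\Theta(0)/(2A_0^2\Re\hat c)$, so the generalized Eckhaus condition imposed there is $\Theta(0)>0$. The correct condition is
\begin{equation}\label{D}\tag{D}
\Theta(s)>0\quad\text{for all }s\ge0.
\end{equation}
After clearing the denominator, \eqref{D} is the positivity of a cubic in $s$.

We call the wave \emph{nondegenerate} if the eigenvalues of $F$ are simple, $\mu_j\neq0$ for each real $\alpha_j$, and, in case \eqref{C} holds, $\min_{s\ge0}\Theta(s)\ne0$.

\begin{theorem}[Amplitude equations]\label{t:amp}
Let $m\ge1$, assume \eqref{standing}, and let the wave \eqref{tw} be nondegenerate. There is $\e_0>0$ such that, for $0<\e\le\e_0$, the wave is diffusively stable if \eqref{C} and \eqref{D} hold, and is unstable otherwise. One $\e_0$ serves for any compact set of parameters satisfying the hypotheses.
\end{theorem}

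\begin{theorem}[Exact waves]\label{t:pde}
Let \eqref{pde} satisfy the Turing hypotheses {\rm(H1)--(H3)} of Section \ref{s:val}, with $\Re c<0$. Let $(\kappa,B_0)$ satisfy \eqref{A0} and be nondegenerate. Then the conclusions of Theorem \ref{t:amp} hold for the bifurcating periodic wave of \eqref{pde} with parameters $(\e,\kappa,B_0)$. In particular, if the associated system \eqref{amp} satisfies \eqref{standing}, then for small $\e$ the exact wave is diffusively stable if and only if \eqref{tw} is.
\end{theorem}

The next statement relates these theorems to the formulation in \cite{WZ24}.

\begin{corollary}\label{c:eck}
In the setting of either theorem, replace the assumption $\min\Theta\neq0$ by $\Theta(0)\ne0$. For small $\e$, the conditions \eqref{C} and $\Theta(0)>0$ are necessary for diffusive stability. They are sufficient if
\begin{equation}\label{good}
\kappa=0\qquad\text{or}\qquad |\Im a/\Re a|\le|\Im\hat c/\Re\hat c|.
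\end{equation}
They are not sufficient in general, even for $m=1$ and under all the genericity assumptions of \cite{WZ24}.
\end{corollary}

\subsection{Discussion and open problems}
The idea of the proof is to write the dispersion relation in terms of the wave speed $\zeta$, as $i\xi P(\zeta)+Q(\zeta)=0$ with $P$ and $Q$ real. Stability follows if $P$ has simple real roots and $Q/P'>0$ at each of them. At $m$ of the roots, $Q/P'$ is a sum of a viscous term and a relaxation term. These have the same sign, so it does not matter which one dominates. The other two roots belong to the Darcy equation. This check works on a full neighborhood of $(\xi,\e)=(0,0)$, for all $m$, and for \eqref{amp} and \eqref{pde} at once.

The ingredients have the following origins. The positivity criterion is the classical theorem of Hermite and Biehler; see \cite[\S8]{Ba}. The link between interlacing speeds and stable relaxation goes back to Whitham \cite[Ch.~10]{W}, and is proved for rank-one relaxation in \cite{SAF}. From \cite{WZ24} we take condition \eqref{C}, the analogy with relaxation, the two scalings used for necessity, and the device of dividing the mean rows and the phase column by the frequency (compare \cite{JZ}). Section \ref{s:val} follows the reduction strategy of Mielke and Schneider \cite{M,S}. No result of \cite{WZ23,WZ24} is used in the proofs.

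The Jordan block and componentwise coupling assumptions of \cite{WZ24} are not needed. Lemma \ref{l:interlace} also gives the direct proof of $\Re\hat c<0$ for $m>1$ that was missing there. We do not decide the borderline case $\min\Theta=0$. Our results are spectral; for the passage to nonlinear stability see \cite{JNRZ}.

\section{Necessity of the mean-mode conditions}\label{s:nec}

\subsection{A class of symbols}
We use the variable $y=i\xi$, where $\xi=\e\sigma$ is the frequency in the scaling of \eqref{pde}. In Sections \ref{s:nec}--\ref{s:suff}, symbols are smooth near $(y,\e)=(0,0)$, holomorphic in $y$, and real for real $y$. We write $O_j$ for a smooth function vanishing to order $j$ at the origin, and $\chi_X(\zeta)=\det(\zeta-X)$. Put
$$[z]=\begin{pmatrix}\Re z&-\Im z\\ \Im z&\Re z\end{pmatrix},\qquad
\vec z=\begin{pmatrix}\Re z\\ \Im z\end{pmatrix},\qquad
N_c=y^2[a]+2\e\kappa y[ia]+2\e^2A_0^2(\vec c,\,0).$$
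Thus $N_c$ is the linearized Ginzburg--Landau symbol with cubic coefficient $c$, and $N_{\hat c}$ is the Darcy symbol.

\begin{definition}\label{d:adm}
A symbol
$$\cM(y,\e)=\begin{pmatrix}N&\e^2D\\ yH&yK\end{pmatrix},$$
with diagonal blocks of sizes $2$ and $m$, is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(M1)] $N=N_c+O_3$, \ $D=A_0\vec d+O_1$, \ and $H=(2A_0h,\,0)+O_1$.
\item[(M2)] The second columns of $N$ and $H$ vanish at $y=0$.
\item[(M3)] $K=K_0(y)+\e^2K^1(y,\e)$, where $K_0(0)=f$ and $\Re\spec\big(i\xi K_0(i\xi)\big)\le0$ for small real $\xi$.
\end{enumerate}
\end{definition}

By \eqref{lin} and \eqref{standing}, $\e^2M(\e,\sigma)$ is admissible, with $y=i\e\sigma$ and
\begin{equation}\label{ampadm}
N=N_c,\quad D=A_0\vec d,\quad H=A_0\big(2h+2\e\kappa\,\Im g+y\,\Re g,\ \ y\,\Im g\big),\quad K=f+ye_B.
\end{equation}

From now on $\cM$ is any admissible symbol. Every smallness threshold below comes from continuity and strict inequalities. The thresholds are therefore locally uniform in additional parameters, and hence uniform on compact sets.

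\subsection{The characteristic polynomial}
Let $\gamma=-2A_0^2\Re c>0$. By (M1) and (M2) we can write $N=yN^1+\e^2N^0(\e)$. Here $N^1=O_1$, the second column of $N^0$ is zero, and $N^0_{11}(0)=-\gamma$. Define
$$\Delta(\zeta;y,\e)=y^{-m-1}\det(y\zeta-\cM).$$
For $y\ne0$, the eigenvalues of $\cM$ are the numbers $y\zeta$ with $\Delta(\zeta)=0$.

\begin{lemma}\label{l:Delta}
$\Delta$ is a polynomial in $\zeta$ with smooth coefficients and leading term $y\zeta^{m+2}$. Moreover
\begin{equation}\label{split}
\Delta=y\,\chi_{N^1}(\zeta)\,\chi_{K_0(y)}(\zeta)+\e^2\Delta^1(\zeta;y,\e),\qquad
\Delta^1(\zeta;0,0)=\gamma\,\zeta\,\chi_F(\zeta),
\end{equation}
where $\Delta^1$ is also a polynomial in $\zeta$ with smooth coefficients.
\end{lemma}

\begin{proof}
Divide the last $m$ rows of $y\zeta-\cM$ by $y$, and then divide the second column by $y$. This shows that $\Delta$ is the value at $\tau=\e^2$ of
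$$\det\begin{pmatrix}
y(\zeta-N^1_{11})-\tau N^0_{11}&-N^1_{12}&-\tau D_1\\
-yN^1_{21}-\tau N^0_{21}&\zeta-N^1_{22}&-\tau D_2\\
-H_1&-H_2/y&\zeta-K_0-\tau K^1
\end{pmatrix},$$
where $D_i$ are the rows of $D$ and $H_i$ the columns of $H$. All entries are smooth, by (M2). At $\tau=0$ the matrix is block triangular, which gives the first term of \eqref{split}.

At $y=\e=0$, the first row is $\tau(\gamma,0,-A_0\Re d)$ and the second is $(0,\zeta,0)+O(\tau)$. The coefficient of $\tau$ there is thus
$$\zeta\det\begin{pmatrix}\gamma&-A_0\Re d\\-2A_0h&\zeta-f\end{pmatrix}=\gamma\,\zeta\,\chi_F(\zeta).\qedhere$$
\end{proof}

\subsection{The mean modes}
Since $f-F$ has rank at most one,
\begin{equation}\label{phi}
\phi(\zeta):=\frac{\zeta\chi_f(\zeta)}{\chi_F(\zeta)}
=\zeta-\frac{\zeta\,\Re d\,(\zeta-F)^{-1}h}{\Re c}
=\zeta+\text{const}+\sum_j\frac{\gamma\mu_j}{\zeta-\alpha_j}.
\end{equation}
The last equality holds when the eigenvalues of $F$ are simple.

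\begin{proposition}\label{p:necC}
Suppose that the eigenvalues of $F$ are simple, and that some $\alpha_j$ is either nonreal, or real with $\mu_j>0$. Then there is $\check\sigma\in\R$ such that $\cM(i\check\sigma\e^2,\e)$ has an eigenvalue of positive real part for all small $\e>0$.
\end{proposition}

\begin{proof}
By \eqref{split}, as $\e\to0$,
$$\e^{-2}\Delta(\zeta;i\check\sigma\e^2,\e)\to\zeta\big(i\check\sigma\,\zeta\chi_f(\zeta)+\gamma\chi_F(\zeta)\big).$$
For small $\check\sigma$, the implicit function theorem and \eqref{phi} give a root $\zeta=\alpha_j-i\check\sigma\mu_j+O(\check\sigma^2)$ of the limit. Then
$$\Re(i\check\sigma\zeta)=-\check\sigma\,\Im\alpha_j+\check\sigma^2\Re\mu_j+O(\check\sigma^3),$$
which is positive for a suitable small $\check\sigma\ne0$. Fix this $\check\sigma$. The root persists for small $\e$, by continuity.
\end{proof}

\begin{lemma}\label{l:interlace}
Assume \eqref{C}. Then $f$ has distinct, real, nonzero eigenvalues $f_1,\dots,f_m$, and
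\begin{equation}\label{pos}
\frac{\chi_F(f_j)}{f_j\,\chi_f'(f_j)}>0\quad\text{for all }j,\qquad\qquad \Re c<\Re\hat c<0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{phi}, on each of the $m+1$ components of $\R\setminus\{\alpha_1,\dots,\alpha_m\}$ we have $\phi'>1$, and $\phi$ increases from $-\infty$ to $+\infty$. So $\zeta\chi_f$ has $m+1$ distinct real roots, none of them an $\alpha_j$. The first quantity in \eqref{pos} is $1/\phi'(f_j)$. Finally, $\det F=\det f\cdot\Re\hat c/\Re c$, so $\Re c/\Re\hat c=\phi'(0)>1$.
\end{proof}

\section{Necessity of the Darcy condition}\label{s:darcy}

Assume \eqref{C} throughout this section. Let $\Delta_D(\zeta;y,\e)=y^{-1}\det(y\zeta-N_{\hat c})$. This is a homogeneous cubic in $(\zeta,y,\e)$.

\begin{lemma}\label{l:darcy}
Near $(\zeta,y,\e)=0$ we have $\Delta=\chi_f(0)\Delta_D+O_4$.
\end{lemma}

\begin{proof}
For small $\zeta$ the block $\zeta-K$ is invertible. Taking the Schur complement,
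$$\Delta=\chi_K(\zeta)\,y^{-1}\det(y\zeta-X),\qquad X=N+\e^2D(\zeta-K)^{-1}H.$$
By (M1), $X=N_{\hat c}+O_3$. By (M2), the second column of the remainder is $y\,O_2$. Divide the second column of $y\zeta-X$ by $y$ and expand the determinant.
\end{proof}

We now compute $\Delta_D$. With $n_1=y\,\Re a-2\e\kappa\,\Im a$ and $n_2=y\,\Im a+2\e\kappa\,\Re a$,
$$\Delta_D=\big(y(\zeta-n_1)-2\e^2A_0^2\Re\hat c\big)(\zeta-n_1)+n_2\big(yn_2+2\e^2A_0^2\Im\hat c\big).$$
Put $y=i\xi$ and $\eta=\zeta+2\e\kappa\,\Im a$. Separating the parts odd and even in $y$ gives
\begin{equation}\label{PQD}
\Delta_D=i\xi P_D+Q_D,\qquad P_D=\eta^2-W,\qquad Q_D=2\Re z\,(\eta-\eta_0),
\end{equation}
where
$$z=a\xi^2-\e^2A_0^2\hat c,\qquad
\eta_0=2\e\kappa\,\Re a\,\frac{\Im z}{\Re z},\qquad
W=|a|^2\xi^2-2\e^2A_0^2\Re(\bar a\hat c)-4\e^2\kappa^2(\Re a)^2.$$
For $(\xi,\e)\ne0$ we have $\Re z>0$, by Lemma \ref{l:interlace}, and
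\begin{equation}\label{WTheta}
W-\eta_0^2=\begin{cases}\e^2\,\Theta(\xi^2/\e^2),&\e\neq0,\\ |a|^2\xi^2,&\e=0.\end{cases}
\end{equation}

\begin{proposition}\label{p:necD}
Assume \eqref{C} and $\min\Theta<0$. Then there is $\sigma>0$ such that $\cM(i\sigma\e,\e)$ has an eigenvalue of positive real part for all small $\e>0$.
\end{proposition}

\begin{proof}
Choose $\sigma>0$ with $\Theta(\sigma^2)<0$. By Lemma \ref{l:darcy},
$$\e^{-3}\Delta(\e\zeta;i\sigma\e,\e)\to\chi_f(0)\Delta_D(\zeta;i\sigma,1)$$
locally uniformly in $\zeta$. So it suffices to find a root of the limit with $\Re(i\sigma\zeta)>0$.

The variable $Y=i\sigma(\eta-\eta_0)$ has the same real part as $i\sigma\zeta$. By \eqref{PQD} and \eqref{WTheta}, the equation $\Delta_D(\zeta;i\sigma,1)=0$ reads
$$Y^2+2(\Re z+i\sigma\eta_0)Y+\sigma^2\Theta(\sigma^2)=0.$$
The product of the two roots is negative, so their real parts are both zero or of opposite signs. Their sum has real part $-2\Re z\neq0$. Hence one root has $\Re Y>0$.
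\end{proof}

\section{Sufficiency of the conditions}\label{s:suff}

\subsection{The Hermite--Biehler identity}
We need only the easy half of the Hermite--Biehler theorem, in the following form.

\begin{lemma}\label{l:HB}
Let $P,Q$ be real polynomials with $\deg Q<\deg P$. Suppose that the roots $\zeta_j$ of $P$ are real and simple, and that the weights $q_j=Q(\zeta_j)/P'(\zeta_j)$ are positive. For real $\xi\ne0$, every root $\zeta$ of $i\xi P+Q$ satisfies
\begin{equation}\label{HB}
\Re(i\xi\zeta)=-\xi^2\Big(\sum_j\frac{q_j}{|\zeta-\zeta_j|^2}\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $Q(\zeta_j)\ne0$, the root $\zeta$ is none of the $\zeta_j$. Dividing by $P$ gives $i\xi+\sum_jq_j/(\zeta-\zeta_j)=0$. The imaginary part of this equation is $\xi=\Im\zeta\sum_jq_j|\zeta-\zeta_j|^{-2}$. Now use $\Re(i\xi\zeta)=-\xi\,\Im\zeta$.
\end{proof}

\subsection{Positivity of the weights}

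\begin{proposition}\label{p:suff}
Assume \eqref{C} and \eqref{D}. There are $\xi_0,\e_0>0$ such that, for each $\e\in(0,\e_0]$ and some $\delta(\e)>0$,
$$\Re\spec\cM(i\xi,\e)\le-\delta(\e)\,\xi^2\qquad\text{for }|\xi|\le\xi_0.$$
\end{proposition}

\begin{proof}
Write $\Delta=yP+Q$ with $P$ and $Q$ even in $y$. The Taylor coefficients of $\Delta$ in $y$ are real, so $P$ and $Q$ are real polynomials in $\zeta$ when $y=i\xi$. By Lemma \ref{l:Delta}, $P$ is monic of degree $m+2$, $\deg Q\le m+1$, and
$$P\to\zeta^2\chi_f(\zeta)\qquad\text{as } r:=(\xi^2+\e^2)^{1/2}\to0.$$
We verify the hypotheses of Lemma \ref{l:HB} for $\e>0$ and $r$ small, including $\xi=0$.

\smallskip\noindent\emph{The $m$ fast roots.}
By Lemma \ref{l:interlace}, $P$ has a simple real root $\zeta_j\to f_j$ for each $j$, and $P'(\zeta_j)\to f_j^2\chi_f'(f_j)\ne0$. Let $f_j(y)$ be the eigenvalue of $K_0(y)$ near $f_j$. At $\zeta_j$ we have $\Delta=Q$, so \eqref{split} reads
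$$Q(\zeta_j)=i\xi\big(\zeta_j-f_j(i\xi)\big)E_j+\e^2\Delta^1(\zeta_j),\qquad
E_j:=\chi_{N^1}(\zeta_j)\prod_{l\ne j}\big(\zeta_j-f_l(i\xi)\big).$$
Here $E_j$ also tends to $f_j^2\chi_f'(f_j)$. Divide by $E_j$ and take real parts. Since $\zeta_j$ and $Q(\zeta_j)$ are real,
\begin{equation}\label{key}
Q(\zeta_j)\,\Re(1/E_j)=-\Re\big(i\xi f_j(i\xi)\big)
+\e^2\Big(\frac{\gamma\,\chi_F(f_j)}{f_j\,\chi_f'(f_j)}+O(r)\Big).
\end{equation}
The first term on the right is nonnegative by (M3). The second is positive by \eqref{pos}. As $\Re(1/E_j)$ has the sign of $P'(\zeta_j)$, the weight at $\zeta_j$ is positive.

\smallskip\noindent\emph{The two slow roots.}
Write $(\xi,\e)=r(\xi',\e')$, with $(\xi',\e')$ on the unit circle. Taking odd and even parts in Lemma \ref{l:darcy} gives, uniformly for bounded complex $\zeta$,
$$r^{-2}P(r\zeta)=\chi_f(0)P_D(\zeta;i\xi',\e')+O(r),\qquad
r^{-3}Q(r\zeta)=\chi_f(0)Q_D(\zeta;i\xi',\e')+O(r).$$
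By \eqref{D} and \eqref{WTheta}, $W>\eta_0^2$ on the whole circle. So $P_D$ has the simple real roots $\eta=\pm\sqrt W$, and their weights are
$$q^D_\pm=\Re z\,\big(1\mp\eta_0/\sqrt W\big)>0.$$
By compactness of the circle, $P$ has two simple real roots of size $O(r)$, with weights $r^2(q^D_\pm+O(r))>0$.

\smallskip\noindent\emph{Conclusion.}
We have found all $m+2$ roots of $P$, so \eqref{HB} holds for $0<|\xi|\le\xi_0$ and $0<\e\le\e_0$. Fix $\e$. On the compact interval $|\xi|\le\xi_0$, the $\zeta_j$ and $q_j$ are continuous and $\Delta(\zeta_j)=Q(\zeta_j)$ does not vanish. The roots of $\Delta$ therefore stay a fixed distance from the $\zeta_j$, and the sum in \eqref{HB} is bounded. This proves the estimate for $\xi\ne0$. The case $\xi=0$ follows by continuity.
\end{proof}

\subsection{Final result}

\begin{proof}[Proof of Theorem \ref{t:amp}]
Let $\cM=\e^2M$, as in \eqref{ampadm}. If \eqref{C} or \eqref{D} fails, then by nondegeneracy Proposition \ref{p:necC} or \ref{p:necD} gives instability. If both hold, Proposition \ref{p:suff} covers $|\xi|\le\xi_0$.

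For $|\xi|\ge\xi_0$, note that $\xi^{-2}\cM(i\xi,\e)$ is a polynomial in $(1/\xi,\e)$. At $\e=0$ it is block triangular, with diagonal blocks $-[a]$ and $if/\xi-e_B$. By \eqref{standing}, its spectrum lies in the open left half-plane on the compact set $|1/\xi|\le1/\xi_0$. This remains true, with a uniform gap, for small $\e$. Hence \eqref{dss} holds.
\end{proof}

\section{Rigorous validation}\label{s:val}

It remains to show that the critical Bloch spectrum of the exact wave is the spectrum of an admissible symbol. We take the coefficients of \eqref{pde} to be smooth and the base state to be $(u,\nu)=(0,0)$. The Turing hypotheses are as follows.

\begin{enumerate}
\item[(H1)] At the base state, $R=0$, $\partial_{u_1}R_1$ is invertible, and $\Re\spec\cB>0$.
\end{enumerate}
The nearby equilibria are then $u^*(\beta,\nu)$, parametrized by $u_2^*=\beta$. Let
$$S(k,\beta,\nu)=\partial_uR-ik\,\partial_u\Phi-k^2\cB$$
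be the symbol of the linearization at $u^*(\beta,\nu)$.
\begin{enumerate}
\item[(H2)] For real $k$, the spectrum of $S(k,0,0)$ lies in the open left half-plane, except for the $m$-fold eigenvalue $0$ at $k=0$ and simple eigenvalues $\mp i\Omega_*$ at $k=\pm k_*$, where $k_*>0$.
\item[(H3)] The eigenvalue branch through $-i\Omega_*$ has the expansion
$$\lambda_*(k,\beta,\nu)=-i\Omega_*-ic_g(k-k_*)-a(k-k_*)^2+b\nu+d\beta+\cdots,$$
with $c_g$ real and $\Re a,\Re b>0$.
\end{enumerate}

\subsection{Existence}
A traveling wave $u=U(\theta)$, $\theta=kx-\Omega t$, with $U$ of period $2\pi$, is a zero of
$$\cN(U)=\Omega U_\theta+R(U,\nu)-k\big(\Phi(U,\nu)-k\cB(U,\nu)U_\theta\big)_\theta.$$
This is a smooth map from $H^2$ to $L^2$ of the circle. At $U=0$ and $(k,\Omega,\nu)=(k_*,\Omega_*,0)$, its linearization acts on the mode $e^{ij\theta}$ by $S(jk_*,0,0)+ij\Omega_*$. Zero is thus a semisimple eigenvalue of multiplicity $m+2$, with spectral projection
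$$\Pi U=\Re(Ae^{i\theta}\mathbf r)+\partial_\beta u^*(0,0)\,\beta,\qquad\beta=\langle U_2\rangle.$$
Here $\mathbf r$ is the critical eigenvector and $\langle\cdot\rangle$ is the mean over a period. We use $(\Re A,\Im A,\beta)$ as coordinates on $\ran\Pi$, and put $\Pi^c=I-\Pi$.

By the implicit function theorem, the equations $\Pi^c\cN(U)=0$, $\Pi U=(A,\beta)$ have a unique small solution $U(A,\beta,k,\Omega,\nu)$. It equals $u^*(\beta,\nu)$ at $A=0$. By translation invariance and the conservation form of the last $m$ equations,
\begin{equation}\label{LS}
\cN(U)=(GA,\,0)\in\ran\Pi,\qquad
\big\langle\big(\Phi(U,\nu)-k\cB(U,\nu)U_\theta\big)_2\big\rangle=\Psi,
\end{equation}
where $G\in\C$ and $\Psi\in\R^m$ are smooth functions of $(|A|^2,\beta,k,\Omega,\nu)$.

The coefficients $a,b,d$ of \eqref{amp} are those in (H3). The others that matter are the following derivatives at the base point:
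\begin{equation}\label{coeff}
c=\partial_{|A|^2}G,\qquad f=c_g-\partial_\beta\Psi,\qquad h=-\partial_{|A|^2}\Psi.
\end{equation}
These are the values given by the multiple-scale derivation of \eqref{amp}. Indeed, for $A$ and $B$ independent of $\hat x$, that derivation is the Taylor expansion of \eqref{LS}. The singular term of \eqref{amp} is the leading part of the averaged law $\beta_t+\Psi_x=0$ in the frame of speed $c_g$.

Take $A=\rho$ real, and write $p=(\rho,\beta,k,\Omega,\nu)$ and $p_*=(0,0,k_*,\Omega_*,0)$. At $\rho=0$, $G$ is the value at $\Lambda=0$ of the scalar Schur complement of $S+i\Omega-\Lambda$ in the direction $\mathbf r$. This complement vanishes at $\Lambda=\lambda_*+i\Omega$. Its $\Lambda$-derivative is $-1+O(|p-p_*|^2)$, because the off-diagonal blocks vanish at $p_*$. Hence
$$G|_{\rho=0}=\lambda_*+i\Omega+O(|p-p_*|^3).$$

Now put $k=k_*+\e\kappa$, $\beta=\e^2B_0$ and $\nu=\e^2$. At the base point, $\partial_\Omega G=i$ and $\Re\,\partial_{|A|^2}G=\Re c\ne0$. So the equation $G=0$ determines $(\rho^2,\Omega)$ uniquely as smooth functions of $\e$. Its real part gives $\rho^2=\e^2A_0^2+O(\e^3)$, with $A_0$ as in \eqref{A0}. Thus $\rho=\e A_0+O(\e^2)$ is smooth in $\e$, and we obtain a smooth curve $p(\e)$ through $p_*$. The functions $U(p(\e))$ are the bifurcating waves of Theorem \ref{t:pde}; they are locally unique up to translation.

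\subsection{Stability}
For every $p$ near $p_*$, whether or not $G=0$, define
$$\begin{aligned}
\cL(y,p)V&=\Omega V_\theta+c_gyV+\partial_uR\,V-(k\partial_\theta+y)\cJ V,\\
\cJ V&=\partial_u\Phi\,V-\cB\,(k\partial_\theta+y)V-k(\partial_u\cB\,V)U_\theta,
\end{aligned}$$
with coefficients evaluated at $U(p)$. For $p=p(\e)$, the equation $\cL V=\Lambda V$ says that $e^{y(x-c_gt)+\Lambda t}V(kx-\Omega t)$ solves the linearization of \eqref{pde}. So the operators $\cL(i\xi,p(\e))$, $|\xi|\le k/2$, are the Bloch operators of the wave, up to an imaginary shift.

At $p_*$, $\cL$ is a Fourier multiplier. By parabolicity, its resolvent on the mode $e^{ij\theta}$ is $O\big((j^2+|\Lambda|)^{-1}\big)$ for $\Re\Lambda\ge-1$ and $|j|+|\Lambda|$ large. Also $\cL(y,p)\colon H^2\to L^2$ depends smoothly on $(y,p)$. Hypothesis (H2) and a Neumann series then give two facts.
\begin{enumerate}
\item[(a)] For $(y,p)$ near $(0,p_*)$, $\cL$ has $m+2$ eigenvalues near $0$. The rest of its spectrum lies in a fixed half-plane $\Re\Lambda\le-\delta_0<0$.
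\item[(b)] For each fixed $\xi_0>0$ and $p$ near $p_*$, the spectrum of $\cL(i\xi,p)$ has uniformly negative real part on $\xi_0\le|\xi|\le k/2$.
\end{enumerate}

Let $\Pi_{y,p}$ be the Riesz projection for the eigenvalues in (a). Define
$$T=\Pi_{y,p}\big(\Pi\,\Pi_{y,p}|_{\ran\Pi}\big)^{-1},\qquad \widetilde\cM(y,p)=\Pi\cL T.$$
Then $\Pi T=I$ and $\cL T=T\widetilde\cM$, so these eigenvalues form the spectrum of the matrix $\widetilde\cM$. This matrix is smooth in $(y,p)$, holomorphic in $y$, and real for real $y$.

\begin{proposition}\label{p:red}
For $\e>0$, $\widetilde\cM(y,p(\e))$ is similar to an admissible symbol $\cM(y,\e)$ with the coefficients given by {\rm(H3)} and \eqref{coeff}.
\end{proposition}

\begin{proof}
We use three properties of $\widetilde\cM$.

\smallskip\noindent\emph{Conservation.}
The last $m$ rows of $\widetilde\cM$ are $\langle(\cL T)_2\rangle=y\Sigma$, where
$$\Sigma=(0,0,c_gI_m)-\langle(\cJ T)_2\rangle.$$

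\smallskip\noindent\emph{Symmetry.}
The shift $\theta\mapsto\theta+\pi$ sends $\rho$ to $-\rho$ and acts on $\ran\Pi$ as $\diag(-I_2,I_m)$. So the diagonal blocks of $\widetilde\cM$ are even in $\rho$, and the off-diagonal blocks are odd. At $\rho=0$ the Fourier modes decouple. The upper diagonal block is then
$$[\lambda_*(k-iy,\beta,\nu)+i\Omega+c_gy]\qquad(y\text{ real}).$$
The lower one is a matrix $yK_0(y,\beta,\nu)$, independent of $k$ and $\Omega$, whose eigenvalues are eigenvalues of $S(-iy,\beta,\nu)+c_gy$.

On the curve $p(\e)$, the quantities $\rho^2$, $\beta$ and $\nu$ are $O(\e^2)$. Therefore
$$\widetilde\cM=\begin{pmatrix}N&\e D\\ \e yH&yK\end{pmatrix},\qquad
K=K_0(y,0,0)+\e^2K^1,$$
with smooth blocks, and (H3) gives
\begin{equation}\label{Ny}
N(y,\e)-N(0,\e)=y^2[a]+2\e\kappa y[ia]+O_3.
\end{equation}
The spectral inequality in (M3) follows from (H2). Conjugation by $\diag(I_2,\e I_m)$ puts $\widetilde\cM$ in the block form of Definition \ref{d:adm}.

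\smallskip\noindent\emph{The values at $y=0$.}
Let $\nabla$ be the derivative in $(\Re A,\Im A,\beta)$. Differentiating \eqref{LS} gives $\cL\nabla U=\Gamma$ and $\langle(\cJ\nabla U)_2\rangle=\nabla\Psi$, where $\Gamma=\nabla(GA,0)$. On the wave $G=0$, so
$$\Gamma=\begin{pmatrix}2\e^2A_0^2\vec c+O(\e^3)&0&\e A_0\vec d+O(\e^2)\\0&0&0\end{pmatrix},
\qquad\nabla\Psi=\big(-2\e A_0h+O(\e^2),\ 0,\ c_g-f+O(\e)\big).$$
The map $Z=T-\nabla U$ takes values in $\ran\Pi^c$ and satisfies $\cL Z=T\widetilde\cM-\Gamma$. Applying $\Pi^c$ and $\Pi$ gives
$$(\Pi^c\cL\Pi^c)Z=(\Pi^cT)\widetilde\cM,\qquad \widetilde\cM-\Gamma=(\Pi\cL\Pi^c)Z.$$
Here $\Pi^c\cL\Pi^c$ has a bounded inverse on $\ran\Pi^c$, while $\Pi^cT$ and $\Pi\cL\Pi^c$ are $O(\e)$. It follows that
$$\widetilde\cM=(I+O(\e^2))\,\Gamma,\qquad Z=O(\e)\,\Gamma,$$
with the $O(\cdot)$ factors acting on the left. In particular, the second columns of $\widetilde\cM$ and $Z$ vanish exactly. So at $y=0$ the first two rows of $\widetilde\cM$ have the form displayed for $\Gamma$, and
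$$(\e H,\,K)=\Sigma=(0,0,c_gI_m)-\nabla\Psi-\langle(\cJ Z)_2\rangle=\big(2\e A_0h+O(\e^2),\ 0,\ f+O(\e)\big).$$
Together with \eqref{Ny}, this proves (M1), (M2), and $K_0(0)=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pde}]
Apply Propositions \ref{p:necC}, \ref{p:necD} and \ref{p:suff} to the symbol of Proposition \ref{p:red}. If \eqref{C} or \eqref{D} fails, the first two give an unstable Bloch eigenvalue. If both hold, the third gives the diffusive bound for the critical eigenvalues on $|\xi|\le\xi_0$. Facts (a) and (b) cover the remaining spectrum. The last assertion follows from Theorem \ref{t:amp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:eck}]
If \eqref{C} fails, or if \eqref{C} holds and $\Theta(0)<0$, the wave is nondegenerate and the theorems give instability.

Next, the quotient in \eqref{Theta} is a convex combination of $\Im a/\Re a$ and $\Im\hat c/\Re\hat c$, and it equals the latter at $s=0$. So \eqref{good} implies $\Theta(s)\ge\Theta(0)$ for all $s\ge0$, and then \eqref{D} is equivalent to $\Theta(0)>0$. The last assertion is proved in Appendix \ref{s:ex}.
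\end{proof}

\appendix
\section{A counterexample to sufficiency of the Eckhaus condition}\label{s:ex}

Take $m=1$ and
$$a=1+5i,\quad b=3,\quad c=-2-i,\quad d=-1,\quad f=h=e_B=1,\quad g=0,\quad\kappa=1,\quad B_0=0.$$
Then \eqref{standing} holds, and
$$A_0=1,\qquad\hat c=-1-i,\qquad F=\tfrac12,\qquad\mu_1=-\tfrac1{16},\qquad
\Theta(s)=26s+8-4\Big(\frac{5s+1}{s+1}\Big)^2.$$
So \eqref{C} holds and $\Theta(0)=4>0$. In the notation of \cite{WZ24}, $\mu_t^0=-2$ and $\kappa^2<\kappa_{stab}^2=9/7$. The genericity conditions $\Im d\ne\Re d\,\Im c/\Re c$ and $h\,\Re d\ne0$ of that paper also hold. Its criterion therefore predicts stability.

However, $\Theta(1)=-2$, so by Proposition \ref{p:necD} the wave is unstable for all small $\e$. This can be checked directly. At $\sigma=1$ the Darcy symbol is
$$N_{\hat c}(i,1)=\begin{pmatrix}-3-10i&5-2i\\-7+2i&-1-10i\end{pmatrix},$$
with eigenvalues $-2-10i\pm\sqrt{-30+24i}$. The principal square root has real part $\big((\sqrt{1476}-30)/2\big)^{1/2}>2$.

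The same coefficients arise from a system of the form \eqref{pde}. For $u_1\in\C\cong\R^2$ and $u_2\in\R$, consider
$$\begin{aligned}
\partial_tu_1&=a(\partial_x-i)^2u_1+b\nu u_1+c|u_1|^2u_1+du_1u_2,\\
\partial_tu_2&=\partial_x(fu_2+h|u_1|^2)+e_B\partial_x^2u_2.
\end{aligned}$$
The eigenvalues of $S(k,0,0)$ are $-a(k-1)^2$, $-\bar a(k+1)^2$ and $ikf-k^2e_B$. Hence (H1)--(H3) hold with $k_*=1$ and $\Omega_*=c_g=0$. The substitution
$$u_1=\e Ae^{ix},\qquad u_2=\e^2B,\qquad \hat x=\e x,\qquad \hat t=\e^2t,\qquad \nu=\e^2$$
turns this system exactly into \eqref{amp}. So the Eckhaus condition is insufficient for \eqref{pde} as well.

\begin{thebibliography}{WZ24}

\bibitem[Ba]{Ba} Yu. S. Barkovsky, \emph{Lectures on the Routh--Hurwitz problem}, arXiv:0802.1805.

\bibitem[Bu]{Bu} E. Bukieda, \emph{Nonlinear diffusive stability at the Eckhaus boundary in the case of short-wave destabilization}, arXiv:2612.07647.

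\bibitem[HSZ]{HSZ} T. H\"acker, G. Schneider, and D. Zimmermann, \emph{Justification of the Ginzburg--Landau approximation in case of marginally stable long waves}, J. Nonlinear Sci. 21 (2011), 93--113.

\bibitem[JNRZ]{JNRZ} M. Johnson, P. Noble, L. M. Rodrigues, and K. Zumbrun, \emph{Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations}, Invent. Math. 197 (2014), 115--213.

\bibitem[JZ]{JZ} M. Johnson and K. Zumbrun, \emph{Nonlinear stability of periodic traveling wave solutions of systems of viscous conservation laws in the generic case}, J. Differential Equations 249 (2010), 1213--1240.

\bibitem[MV]{MV} B. J. Matkowsky and V. A. Volpert, \emph{Stability of plane wave solutions of complex Ginzburg--Landau equations}, Quart. Appl. Math. 51 (1993), 265--281.

\bibitem[M]{M} A. Mielke, \emph{Instability and stability of rolls in the Swift--Hohenberg equation}, Comm. Math. Phys. 189 (1997), 829--853.

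\bibitem[S]{S} G. Schneider, \emph{Diffusive stability of spatial periodic solutions of the Swift--Hohenberg equation}, Comm. Math. Phys. 178 (1996), 679--702.

\bibitem[SAF]{SAF} S. Solem, P. Aursand, and T. Fl\aa tten, \emph{Wave dynamics of linear hyperbolic relaxation systems}, J. Hyperbolic Differ. Equ. 12 (2015), 655--670.

\bibitem[vH]{vH} A. van Harten, \emph{Modulated modulation equations}, in: Structure and Dynamics of Nonlinear Waves in Fluids (Hannover, 1994), World Scientific, 1995.

\bibitem[WZ23]{WZ23} A. Wheeler and K. Zumbrun, \emph{Convective Turing bifurcation with conservation laws}, arXiv:2305.16457.

\bibitem[WZ24]{WZ24} A. Wheeler and K. Zumbrun, \emph{Linear stability analysis for a system of singular amplitude equations arising in biomorphology}, arXiv:2406.05037.

\bibitem[W]{W} G. B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley, New York, 1974.

\end{thebibliography}
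\end{document}
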